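\documentclass[oneside]{amsart}
\usepackage[a4paper, tmargin=1in, bmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue, linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\curve}{\mathfrak{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\db}[1]{\mathbf{D}^{b}(#1)}
\newcommand{\sod}[1]{\langle #1 \rangle}
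\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Extb}{\operatorname{Ext}^{\bullet}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[A short proof of categorical absorption]{A Short Proof of Categorical Absorption for a Non-Isolated Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varshney constructed a projective threefold, singular along a curve, whose singularities are absorbed by an object $P$ with self-Ext algebra $\C[\epsilon,\theta]$.
He also realised the absorbing category as a Verdier quotient of a category generated by four exceptional objects on a resolution.
We give a short proof of these results.
The algebra is found by restricting to one affine chart, and the exceptional sequence by lifting one exact triangle to the resolution.
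The proof shows that pushforward embeds all morphisms between the four objects into $\C[\epsilon,\theta]$.
This determines their compositions and settles a question left open by Varshney.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

On a singular variety $X$, the bounded derived category $\db{X}$ contains complexes which are not perfect.
Sometimes a single component of a semiorthogonal decomposition accounts for all of them.
An admissible subcategory $\cD\subset\db{X}$ is a \textit{categorical absorption of singularities} if, in the decomposition
\[
\db{X}=\sod{\cD,{}^{\perp}\cD},
\]
the second component consists of perfect complexes.
The notion is due to Kuznetsov and Shinder \cite{KS}, who ask for ${}^{\perp}\cD$ to be smooth and proper.
Both conditions hold for the projective schemes considered here.

Such decompositions have been constructed for surfaces with cyclic quotient singularities \cite{KKS}, for nodal varieties \cite{Kaw,KS} and for cones over certain Fano varieties \cite{KP}.
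In the nodal case each singular point contributes a \textit{$\mathbb{P}^{\infty}$-object}, whose self-Ext algebra is a polynomial ring in one variable.
The variable has degree $1$ in even dimensions and degree $2$ in odd dimensions.
Varshney \cite{Var} found a non-isolated singularity for which both variables occur together.
The purpose of this note is to simplify the proofs of his main results.

\subsection{Results and structure}

The example is
\[
\curve:=\{x=s^2u=0\}\subset B:=\pp_{x:y}\times\pp_{s:t}\times\pp_{u:v},
\qquad X:=\Bl_{\curve}B.
\]
The threefold $X$ has local equation $xb=s^2u$ and is singular along a curve.
Our proofs also cover the more general threefolds $B$ allowed in \cite[\S4]{Var}.

\begin{thm}[=\ref{thm:absorption}]
Each of $\curve$ and $X$ has a categorical absorption generated by one object $P$, and
\[
\Extb(P,P)\cong\C[\epsilon,\theta],\qquad \deg\epsilon=1,\quad\deg\theta=2,
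\]
as graded algebras.
\end{thm}

In \cite{Var} such an object is called a \textit{compound $\mathbb{P}^{\infty}$-object}, and the products are computed by composing chain maps.
In Section~\ref{sec:compound} we instead restrict to an affine chart, which exhibits $\Extb(P,P)$ as the subring $\C[\epsilon,z\epsilon^2]$ of $\C[z,\epsilon]$.

Section~\ref{sec:resolution} treats the resolution $\sigma:\tX\to X$ of \cite{Var}.
Write $\cD=\sod{P}\subset\db{X}$.

\begin{thm}[=\ref{thm:resolution}]
There is an admissible subcategory $\tD\subset\db{\tX}$, generated by an exceptional sequence $\cG_0,\cG_1,\cG_2,\cG_3$ with $\sigma_*\cG_i\cong P$, such that $\ker\sigma_*\subset\tD$ and $\sigma_*$ induces an equivalence
\[
\tD/\ker\sigma_*\simeq\cD.
\]
\end{thm}

The $\cG_i$ are the objects called $\cE_0'',\cF_0'',\cE_1,\cF_1$ in \cite{Var}.
Varshney obtains them through a series of explicit mutations, using tables of Ext groups between six exceptional objects and three objects of $\ker\sigma_*$.
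He observes that the spaces $\Extb(\cG_i,\cG_j)$ have the dimensions of truncations of $\Extb(P,P)$, and shows case by case that compositions are non-zero.
We replace these calculations with a single statement.

\begin{thm}[=\ref{thm:morphisms}]
For all $0\le i,j\le3$, the functor $\sigma_*$ induces an isomorphism
\[
\Extb(\cG_i,\cG_j)\xrightarrow{\ \sim\ }\Ext^{\le j-i}(P,P).
\]
\end{thm}

This contains the exceptionality of the sequence, the dimensions of the Ext spaces and the composition law.
In particular it gives the pair of commutation relations left undecided in \cite[\S4.5, footnote]{Var}; see Section~\ref{sec:structure}.

The proof is short because $\sigma$ is crepant.
Morphisms both to and from the pullback of a perfect complex can therefore be computed on $X$, and in our case on the curve $\curve$.
On $\curve$ there is an exact triangle $P(-1)[1]\to Z\to P$, where $Z$ is a complex of two line bundles.
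The objects $\cG_2,\cG_3$ are line bundles on divisors, and $\cG_0,\cG_1$ are defined by lifting this triangle.

Several ingredients come from \cite{Var}: the periodic resolution of $P$, the description of $\tX$ by three smooth blow-ups, and the sheaves $\cA,\cE,\cF,\cY$ below.
We prove everything that we need about them.
Apart from textbook material such as Grothendieck duality and Grauert--Riemenschneider vanishing, the only result used without proof is Orlov's blow-up formula.
We do not revisit the smoothing studied in \cite[\S5]{Var}, which is a direct application of that formula.

\subsubsection*{Notation and Conventions}
\begin{enumerate}
\item Schemes are separated and of finite type over $\C$, and preimages are scheme-theoretic.
\item The functors $g_*$, $g^*$ and $\otimes$ are derived, and $\ker g_*$ is taken in the bounded derived category.
\item Angle brackets denote the strictly full triangulated subcategory generated by their contents.
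\end{enumerate}

\section{Preliminaries}

The results of this section are known. We include the short proofs of the two lemmas.

\subsection{Adjoints of a pushforward}

For the last assertion of the following lemma, compare \cite[\S1]{KS}.

\begin{lemma}\label{lem:adjoints}
Let $g:Y\to V$ be a projective morphism of Gorenstein schemes of the same pure dimension, with $g_*\cO_Y=\cO_V$.
Let $M$ be a perfect complex on $V$, so that $g^!M=g^*M\otimes\omega_Y\otimes g^*\omega_V^{-1}$.
Then $g_*g^*M\cong M\cong g_*g^!M$, and for $F\in\db{Y}$ the functor $g_*$ induces isomorphisms
\[
\Extb(g^*M,F)\cong\Extb(M,g_*F),\qquad \Extb(F,g^!M)\cong\Extb(g_*F,M).
\]
If $V$ is smooth, then $\ker g_*$ is admissible and there are semiorthogonal decompositions
\[
\db{Y}=\sod{\ker g_*,g^*\db{V}}=\sod{g^!\db{V},\ker g_*}.
\]
\end{lemma}
\begin{proof}
The unit $M\to g_*g^*M$ is invertible by the projection formula.
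The counit $g_*g^!M\to M$ is invertible because $g_*g^!M=\mathbf{R}\sHom(g_*\cO_Y,M)$ by duality.
The two isomorphisms are then the adjunctions.
If $V$ is smooth, every object of $\db{V}$ is perfect.
So $g_*$ has fully faithful adjoints on both sides, which gives the decompositions.
\end{proof}

\subsection{Derived category of a blow-up}\label{sec:blowup}

Let $V$ be smooth and let $\iota:\Gamma\to V$ be a local complete intersection of codimension $2$.
Let $h:Y\to V$ be its blow-up, with exceptional divisor $\kappa:E\to Y$ and $\pp$-bundle $p:E\to\Gamma$.
Orlov's formula states that $h_*\cO_Y=\cO_V$ and that
\[
\Phi:\db{\Gamma}\to\ker h_*,\qquad \Phi(F)=\kappa_*p^*F\otimes\cO(E)
\]
is an equivalence.
See \cite{Orl}, and \cite[Theorem 6.9, Corollary 6.10]{BS} for singular $\Gamma$.
Since $p_*\cO_E=\cO_\Gamma$, we have
\begin{equation}\label{eq:inverse}
h_*\bigl(\Phi(F)\otimes\cO(-E)\bigr)\cong\iota_*F.
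\end{equation}

\subsection{Bondal--Orlov localization}

Part (1) below is the argument of \cite[Lemma 3.1]{Bri}.
Part (2) and its proof by truncation are due to Bondal, Kapranov and Schechtman \cite[Theorem 2.14]{BKS}; see \cite{SS} for an extension to two-dimensional fibres.

\begin{lemma}\label{lem:localization}
Let $g:Y\to V$ be projective with fibres of dimension at most $1$, and let $g_*\cO_Y=\cO_V$.
\begin{enumerate}
\item A bounded above complex of coherent sheaves is killed by $g_*$ if and only if all its cohomology sheaves are.
\item Let $\cD\subset\db{V}$ be a strictly full triangulated subcategory, and put $\tD=\{F\in\db{Y}: g_*F\in\cD\}$. Then $g_*$ induces an equivalence $\tD/\ker g_*\simeq\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mathbf{R}^{\ge2}g_*$ vanishes on coherent sheaves, there are exact sequences
\[
0\to\mathbf{R}^1g_*\cH^{n-1}(F)\to\cH^n(g_*F)\to\mathbf{R}^0g_*\cH^n(F)\to0.
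\]
These prove (1).

For $A\in\cD$ put $A_n=\tau_{\ge-n}g^*A\in\db{Y}$.
As $g_*g^*A=A$ is bounded, the same sequences show that $g_*\cH^m(g^*A)=0$ for $m\ll0$.
Hence $g_*A_n=A$ for $n\gg0$, and the functor in (2) is essentially surjective.

Now let $F,G\in\tD$ and $A=g_*F$.
For $n\gg0$ the counit $g^*A\to F$ factors through a map $A_n\to F$ with cone in $\ker g_*$, and $g_*$ induces a bijection
\[
\Hom(A_n,G)=\Hom(g^*A,G)=\Hom(g_*F,g_*G).
\]
So every morphism $g_*F\to g_*G$ comes from a roof $F\leftarrow A_n\to G$.
Moreover, a morphism $F\to G$ killed by $g_*$ vanishes on $A_n$, and hence in the quotient.
The functor is therefore full and faithful.
\end{proof}

\section{Compound \texorpdfstring{$\mathbb{P}^{\infty}$}{P-infinity} Objects}\label{sec:compound}

Let $\curve=V(s^2u)\subset\pp_{s:t}\times\pp_{u:v}$.
As a divisor, $\curve=C_0+2L$ with $C_0=V(u)$ and $L=V(s)$.
Near $L$ we set $t=1$ and regard $s$ as a function.
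Define sheaves on $\curve$ by
\[
P=\cO_L(-1),\qquad P(a)=\cO_L(a-1),\qquad M_0=\cO(-1,-1),\qquad M_1=\cO(0,-1).
\]

\begin{lemma}\label{lem:curve}
There are semiorthogonal decompositions
\[
\db{\curve}=\sod{\sod{P},\cO,\cO(1,0)}=\sod{M_0,M_1,\sod{P}},
\]
in which the line bundles are exceptional.
\end{lemma}
\begin{proof}
Let $f:\curve\to\pp_{s:t}$ be the projection.
The ideal sheaf $\cO(-2,-1)$ of $\curve$ has zero pushforward to $\pp_{s:t}$, so $f_*\cO_\curve=\cO$.
By adjunction, $f^!\cO(k)=\cO(k+2,-1)$.
In view of Lemma~\ref{lem:adjoints}, it remains to show that $\ker f_*=\sod{P}$.

Clearly $f_*P=0$.
By Lemma~\ref{lem:localization}(1), it suffices for the converse to consider a sheaf $N$ with $f_*N=0$.
Then $H^\bullet(N)=0$.
As $f$ is an isomorphism away from $L$, the sheaf $N$ is supported on $L$, and $s$ acts on it nilpotently.
Each $s^kN$ is both a subsheaf and a quotient of $N$, so it has neither $H^0$ nor $H^1$.
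Thus $s^kN/s^{k+1}N$ is a sheaf on $L\cong\pp$ with no cohomology, that is, a direct sum of copies of $P$.
\end{proof}

From now on, $B$ is any smooth threefold containing $\curve$ in which $L$ has an open neighbourhood
\[
U\cong\mathbb{A}^2_{x,s}\times\pp_{u:v},\qquad \curve\cap U=V(x,s^2u).
\]
Let $h:X\to B$ be the blow-up of $\curve$, with $E$ and $\Phi$ as in Section~\ref{sec:blowup}.
Over $B\setminus L$ the threefold $X$ is smooth.
Locally over $U$ it has the two charts $x=as^2u$ and $xb=s^2u$.
So $X$ has hypersurface singularities along a curve, and is therefore Gorenstein and normal.

\begin{thm}\label{thm:absorption}
The subcategories $\sod{P}\subset\db{\curve}$ and $\cD:=\sod{\Phi(P)}\subset\db{X}$ are categorical absorptions.
There is a semiorthogonal decomposition
\begin{equation}\label{eq:sodX}
\db{X}=\sod{\Phi(M_0),\Phi(M_1),\cD,h^*\db{B}},
\end{equation}
and $\Extb(\Phi(P),\Phi(P))\cong\Extb(P,P)\cong\C[\epsilon,\theta]$ with $\deg\epsilon=1$ and $\deg\theta=2$.
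\end{thm}
\begin{proof}
Lemma~\ref{lem:curve} gives the absorption on $\curve$.
By Lemma~\ref{lem:adjoints}, the subcategory $\Phi(\db{\curve})=\ker h_*$ is admissible with left orthogonal $h^*\db{B}$.
Hence $\cD$ is admissible, \eqref{eq:sodX} holds, and
\[
{}^\perp\cD=\sod{\Phi(\cO),\Phi(\cO(1,0)),h^*\db{B}}.
\]
This category consists of perfect complexes, because $\Phi$ sends a line bundle to a line bundle on the Cartier divisor $E$.

It remains to compute the algebra on $\curve$.
The factorization $s^2u=s\cdot su$ gives the locally free resolution
\begin{equation}\label{eq:periodic}
\cdots\xrightarrow{su}\cO(-3,-2)\xrightarrow{s}\cO(-2,-2)\xrightarrow{su}M_0\xrightarrow{s}M_1\to P\to0.
\end{equation}
Twist it by $\cO(0,-a)$, where $a\ge0$, and apply $\sHom(-,P)$.
The resulting complex has zero differentials, and its $n$-th term $\cO_L(a+\lfloor n/2\rfloor)$ has no $H^1$.
Thus
\begin{equation}\label{eq:ext}
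\Ext^n(P(-a),P)=H^0\bigl(L,\cO(a+\lfloor n/2\rfloor)\bigr)\qquad(a,n\ge0),
\end{equation}
compatibly with multiplication by $u$ and $v$.

Now restrict to the chart $\{u\neq0\}=\Spec\C[z,s]/s^2$, where $z=v/u$.
Here $P$ is the module $\C[z]$, and its self-Ext algebra is the polynomial ring
\[
\C[z]\otimes\Extb_{\C[s]/s^2}(\C,\C)=\C[z,\epsilon],\qquad\deg z=0,\quad\deg\epsilon=1.
\]
Setting $t=u=1$ turns \eqref{eq:periodic} into the standard resolution with all differentials equal to $s$, in which $\epsilon^n$ is represented by $\pm1$.
So the restriction homomorphism $\Extb(P,P)\to\C[z,\epsilon]$ sends the basis element $u^kv^l\in\Ext^n(P,P)$, where $k+l=\lfloor n/2\rfloor$, to $\pm z^l\epsilon^n$.
It is therefore injective, and its image has the basis
\[
z^l\epsilon^n=\epsilon^{n-2l}(z\epsilon^2)^l,\qquad 0\le2l\le n.
\]
This is the polynomial ring on $\epsilon$ and $\theta:=z\epsilon^2$.
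\end{proof}

The last two terms of the resolution give the triangle that we shall lift.

\begin{lemma}\label{lem:triangle}
Let $Z=[M_0\xrightarrow{s}M_1]$, in degrees $-1$ and $0$.
There is an exact triangle
\begin{equation}\label{eq:triangle}
P(-1)[1]\to Z\to P\to P(-1)[2]
\end{equation}
with the following properties.
\begin{enumerate}
\item $\Extb(P,Z)=0$ and $\Extb(Z,P(-1))=0$.
\item The map $\Ext^n(P,P)\to\Ext^n(Z,P)$ is surjective for all $n$, and its target vanishes for $n\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:periodic} we have $\cH^0(Z)=P$ and $\cH^{-1}(Z)=P(-1)$, which gives the triangle.
Part (1) follows from Lemma~\ref{lem:curve} and from $\Extb(M_i,P(-1))=H^\bullet(L,\cO(-1))=0$.
The morphism $Z\to P$ is the inclusion of a subcomplex of the resolution \eqref{eq:periodic}.
So the map in (2) is the projection of $\Extb(P,P)$ onto its components of degrees $0$ and $1$.
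\end{proof}

Since $\Phi$ is fully faithful, from now on we use the symbols $P$, $P(a)$, $M_i$ and $Z$ also for their images in $\db{X}$.

\section{Semiorthogonal decomposition for a resolution of singularities}\label{sec:resolution}

\subsection{Constructing a geometric resolution}

Let $S=V(x)\subset U$.
Blowing up a smooth curve on $S$ leaves the strict transform of $S$ isomorphic to $S$, and the exceptional divisor cuts out the centre on it.
We keep the names $S$ and $L\subset S$ on each such blow-up.
Define
\[
\rho:\tX=B_3\to B_2\to B_1\to B
\]
by blowing up $C_0$, then $L\subset S\subset B_1$, and then $L\subset S\subset B_2$.
The threefold $\tX$ is smooth.

Let $E_1,E_2,E_3\subset\tX$ be the \textit{total} transforms of the three exceptional divisors.
Then $E_1$ is a scheme over $C_0$, while $E_2$ and $E_3$ are schemes over $L$.
The third centre is a section of the second exceptional divisor.
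Hence $E_2=\Sigma+E_3$, where $\Sigma$ is a $\pp$-bundle over $L$, and $E_1,E_2,E_3$ have degrees $0,-1,1$ on the fibres of $\Sigma$.
Since $\cO_S(C_0)|_L=\cO_L(1)$ and $\cO_S(L)|_L=\cO_L$, we also have:
\begin{equation}\label{eq:restrictions}
\cO(E_1)|_{E_2}\text{ is the pullback of }\cO_L(1),\qquad \cO(E_2)|_{E_3}\text{ is trivial.}
\end{equation}

The last sentence of the next proposition is the definition of the resolution in \cite{Var}.

\begin{prop}\label{prop:geometry}
The map $\rho$ factors as $h\circ\sigma$, where $\sigma^*E=E_1+E_2+E_3$.
The morphism $\sigma:\tX\to X$ is crepant, has fibres of dimension at most $1$, and satisfies $\sigma_*\cO_{\tX}=\cO_X$.
It is obtained by blowing up $h^{-1}(C_0)$ and then the strict transform of $h^{-1}(L)$.
\end{prop}
\begin{proof}
On the blow-up of a smooth curve $V(x,q)$, an ideal $(x,qr)$ pulls back to the ideal of the exceptional divisor times $(x',r)$, where $x'$ is a local equation for the strict transform of $V(x)$.
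Indeed, in one chart $x=qx'$, and in the other $x$ divides $q$ and $x'$ is a unit.
Therefore, up to the ideal of the exceptional divisor,
\begin{equation}\label{eq:ideals}
I_\curve\text{ pulls back to }I_{2L}\text{ on }B_1,\qquad I_{2L}\text{ pulls back to }I_L\text{ on }B_2,
\end{equation}
where $2L$ is taken inside $S$.
So $I_\curve\cdot\cO_{\tX}=\cO(-E_1-E_2-E_3)$, and the universal property of $h$ gives $\sigma$.

We have $K_{\tX}=\rho^*K_B+E_1+E_2+E_3=\sigma^*(h^*K_B+E)$.
Pushing this divisor forward to the normal variety $X$ gives $K_X=h^*K_B+E$, so $\sigma$ is crepant.
Normality, Grauert--Riemenschneider vanishing and the projection formula now give $\sigma_*\cO_{\tX}=\cO_X$.
Each centre maps injectively to $B$, so each blow-up replaces at most one point of a fibre over $B$ by a $\pp$.
Thus the fibres of $\rho$, and hence those of $\sigma$, have dimension at most $1$.

Finally, the result of blowing up two ideals in succession does not depend on their order \cite[Tag 080A]{Stacks}.
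By the first half of \eqref{eq:ideals}, the blow-up of $X$ along $h^{-1}(C_0)$ is $\Bl_{2L}B_1$.
The preimage of $L\subset B_1$ in this space is a $\pp$-bundle over $L$.
It is integral and agrees with $h^{-1}(L)$ over $B\setminus C_0$, so it is the strict transform of $h^{-1}(L)$.
By the second half of \eqref{eq:ideals}, blowing it up gives $\Bl_LB_2=\tX$.
\end{proof}

In particular $\sigma^!=\sigma^*$ on perfect complexes.
By Lemma~\ref{lem:adjoints}, for $M$ perfect on $X$ and $F\in\db{\tX}$, the functor $\sigma_*$ induces isomorphisms
\begin{equation}\label{eq:crepant}
\Extb(\sigma^*M,F)\cong\Extb(M,\sigma_*F),\qquad\Extb(F,\sigma^*M)\cong\Extb(\sigma_*F,M).
\end{equation}

\begin{remark}
It follows that $\sigma^*$ identifies ${}^\perp\cD$ with the admissible subcategory of $\db{\tX}$ generated by two exceptional objects and $\rho^*\db{B}$.
So ${}^\perp\cD$ is smooth and proper when $B$ is projective, as required in \cite{KS}.
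\end{remark}

\subsection{An exceptional sequence on the resolution}

Put
\[
\cA=\cO_{E_1}(E_1),\qquad\cF=\cO_{E_2}(E_2),\qquad\cE=\cO_{E_3}(E_3).
\]
We write $\cA(a)$ for the twist by the pullback of $\cO_{C_0}(a)$, and $\cE(a),\cF(a)$ for the twists by the pullback of $\cO_L(a)$.
The line bundle $\cO_L(a)$ and its sections extend to $U$.
So for objects supported over $L$, twisting and multiplication by $u,v$ commute with $\sigma_*$ and $\Phi$.

Along a birational morphism of varieties, the derived pullback of a line bundle on a Cartier divisor is a line bundle on the total transform.
Three applications of Orlov's formula therefore give an exceptional sequence
\begin{equation}\label{eq:orlov}
\ker\rho_*=\sod{\cE(-1),\cE,\ \cF(-1),\cF,\ \cA(-1),\cA},
\end{equation}
in which each of the three pairs is the image of $(\cO(-1),\cO)$ under a fully faithful functor from $\db{\pp}$.
For the same reason, $\sigma^*M_i$ is the sheaf $\cO(E_1+E_2+E_3)/\cO$ twisted by the pullback of $\cO_\curve(i-1,-1)$.
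By \eqref{eq:restrictions}, the chain $\cO\subset\cO(E_1)\subset\cO(E_1+E_2)\subset\cO(E_1+E_2+E_3)$ shows that
\begin{equation}\label{eq:filtration}
\sigma^*M_i\text{ has an increasing filtration with quotients }\cA(i-1),\ \cF,\ \cE.
\end{equation}

\begin{lemma}\label{lem:push}
We have $\sigma_*\cE\cong P$, and $\sigma_*$ sends the inclusion $\cE=\cO(E_3)/\cO\to\cO(E_2)/\cO=\cF$ to an isomorphism.
\end{lemma}
\begin{proof}
If $N\in\ker\rho_*$, then $\sigma_*N\in\ker h_*$, so $\sigma_*N=\Phi(F)$ for some $F\in\db{\curve}$.
By \eqref{eq:inverse},
\[
\iota_*F=\rho_*\bigl(N\otimes\cO(-E_1-E_2-E_3)\bigr).
\]
For $N=\cE$ this is $\rho_*\cO_{E_3}(-E_1-E_2)=\cO_L(-1)$ by \eqref{eq:restrictions}, so $F\cong P$.
For $N=\cF/\cE=\cO_\Sigma(E_2)$ it is $\rho_*\cO_\Sigma(-E_1-E_3)$.
This vanishes because the line bundle has degree $-1$ on the fibres of $\Sigma\to L$, so $F=0$.
\end{proof}

We can now define the four objects. Put
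\[
\cG_2=\cE,\qquad\cG_3=\cF,
\]
and identify their pushforwards with $P$ by Lemma~\ref{lem:push}.
For $i\in\{0,1\}$, by \eqref{eq:crepant}, the first map of \eqref{eq:triangle} lifts uniquely to a map $\cG_{i+2}(-1)[1]\to\sigma^*Z$.
Let $\cG_i$ be its cone:
\begin{equation}\label{eq:lift}
\cG_{i+2}(-1)[1]\to\sigma^*Z\to\cG_i\to\cG_{i+2}(-1)[2].
\end{equation}
We fix an isomorphism $\sigma_*\cG_i\cong P$ which identifies the pushforward of \eqref{eq:lift} with \eqref{eq:triangle}.

\begin{thm}\label{thm:resolution}
The sequence $\cG_0,\cG_1,\cG_2,\cG_3$ is exceptional and generates an admissible subcategory $\tD$.
There is a semiorthogonal decomposition
\begin{equation}\label{eq:sodres}
\db{\tX}=\sod{\sigma^*M_0,\sigma^*M_1,\tD,\rho^*\db{B}},
\end{equation}
whose components are mapped by $\sigma_*$ onto those of \eqref{eq:sodX}.
Moreover $\ker\sigma_*\subset\tD$, and $\sigma_*$ induces an equivalence $\tD/\ker\sigma_*\simeq\cD$.
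\end{thm}

We prove this in Section~\ref{sec:descent}, after computing the morphisms between the $\cG_i$.

\subsection{Morphisms in the exceptional sequence}

\begin{lemma}\label{lem:base}
Let $i,j\in\{2,3\}$.
Then $\Extb(\cG_i,\cG_j(-1))=0$, and for $a\in\{0,1\}$ the functor $\sigma_*$ induces an isomorphism
\[
\Extb(\cG_i(-a),\cG_j)\xrightarrow{\ \sim\ }\Ext^{\le j-i}(P(-a),P).
\]
\end{lemma}
\begin{proof}
The derived dual of $\cE=[\cO\to\cO(E_3)]$ is $\cO_{E_3}[-1]$.
The differential of $\cF=[\cO\to\cO(E_2)]$ vanishes on $E_3\subset E_2$.
So by \eqref{eq:restrictions},
\[
\mathbf{R}\sHom(\cE,\cF)\cong\cO_{E_3}\oplus\cO_{E_3}[-1].
\]
Together with Orlov's formula for the other three pairs $(i,j)$, this shows that for $a\ge-1$ multiplication gives an isomorphism
\[
\Extb(\cG_i(-a),\cG_j)\cong H^0(L,\cO(a))\otimes\Extb(\cG_i,\cG_j),
\]
and that $\Ext^n(\cG_i,\cG_j)$ is $\C$ for $0\le n\le j-i$ and zero otherwise.
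The case $a=-1$ is the first claim.
By \eqref{eq:ext}, we likewise have $\Ext^n(P(-a),P)=H^0(L,\cO(a))\cdot\epsilon^n$ for $n\in\{0,1\}$ and $a\ge0$.
So it suffices to show that $\sigma_*$ is non-zero on each of the one-dimensional spaces $\Ext^n(\cG_i,\cG_j)$.

For $n=0$ this follows from Lemma~\ref{lem:push}.
The remaining space is $\Ext^1(\cE,\cF)$.
By \eqref{eq:filtration}, the sheaf $\cY=\sigma^*M_1/\cA$ is an extension of $\cE$ by $\cF$, so $\sigma_*\cY$ is an extension of $P$ by $P$.
Over $B\setminus C_0$ we have $\cA=0$, so there $\sigma_*\cY=M_1$ is a line bundle on a $\pp$-bundle over $\Spec\C[z,s]/s^2$.
It is not annihilated by $s$, whereas $P\oplus P$ is.
Hence the pushed-forward extension does not split.
\end{proof}

\begin{thm}\label{thm:morphisms}
For all $0\le i,j\le3$, the functor $\sigma_*$ induces an isomorphism
\[
\Extb(\cG_i,\cG_j)\xrightarrow{\ \sim\ }\Ext^{\le j-i}(P,P).
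\]
\end{thm}
\begin{proof}
For $i,j\ge2$ this is Lemma~\ref{lem:base}.

Suppose that $i\le1$ and $j\ge2$.
Apply $\Extb(-,\cG_j)$ to \eqref{eq:lift} and $\Extb(-,P)$ to \eqref{eq:triangle}.
The functor $\sigma_*$ gives a map of long exact sequences:
\[
\begin{tikzcd}[column sep=small]
\cdots\arrow[r]&\Ext^{n-2}(\cG_{i+2}(-1),\cG_j)\arrow[r]\arrow[d,"\alpha"]&\Ext^n(\cG_i,\cG_j)\arrow[r]\arrow[d,"\beta"]&\Ext^n(\sigma^*Z,\cG_j)\arrow[r]\arrow[d,"\gamma"]&\cdots\\
\cdots\arrow[r]&\Ext^{n-2}(P(-1),P)\arrow[r]&\Ext^n(P,P)\arrow[r]&\Ext^n(Z,P)\arrow[r]&\cdots
\end{tikzcd}
\]
The map $\gamma$ is bijective by \eqref{eq:crepant}.
By Lemma~\ref{lem:base}, the map $\alpha$ is bijective for $n\le j-i$ and has zero source for $n>j-i$; in particular it is always injective.
The lower connecting maps vanish by Lemma~\ref{lem:triangle}(2), so by injectivity of $\alpha$ the upper ones vanish too.
Both rows are thus short exact, and $\beta$ is bijective for $n\le j-i$.
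If $n>j-i$, then $n\ge2$, so both outer terms of the upper row vanish and $\Ext^n(\cG_i,\cG_j)=0$.

Suppose finally that $j\le1$.
By \eqref{eq:crepant} and Lemma~\ref{lem:triangle}(1),
\[
\Extb(\cG_i,\sigma^*Z)=0,\qquad\Extb(\sigma^*Z,\cG_{j+2}(-1))=0.
\]
The first vanishing and \eqref{eq:lift} give $\Extb(\cG_i,\cG_j)\cong\Extb(\cG_i,\cG_{j+2}(-1)[2])$.
If $i\ge2$, this is zero by Lemma~\ref{lem:base}, as required.
If $i\le1$, the second vanishing identifies it with
\[
\Extb(\cG_{i+2}(-1)[2],\cG_{j+2}(-1)[2]).
\]
In the same way, Lemma~\ref{lem:triangle}(1) and \eqref{eq:triangle} identify $\Extb(P,P)$ with $\Extb(P(-1)[2],P(-1)[2])$.
These identifications commute with $\sigma_*$, because $\sigma_*$ takes \eqref{eq:lift} to \eqref{eq:triangle}.
So the claim for $(i,j)$ follows from the claim for $(i+2,j+2)$.
\end{proof}

\subsection{Descending the semiorthogonal decomposition}\label{sec:descent}

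\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
By Theorem~\ref{thm:morphisms}, \eqref{eq:crepant} and \eqref{eq:sodX}, the sequence
\[
\sigma^*M_0,\ \sigma^*M_1,\ \cG_0,\ \cG_1,\ \cG_2,\ \cG_3
\]
is exceptional and lies in $\ker\rho_*$.
The category that it generates contains $\cE$, $\cF$ and $\sigma^*Z$.
It therefore contains $\cE(-1),\cF(-1)$ by \eqref{eq:lift} and $\cA(-1),\cA$ by \eqref{eq:filtration}.
By \eqref{eq:orlov} it equals $\ker\rho_*$, which proves \eqref{eq:sodres}.
The subcategory $\tD$ is admissible because it is generated by an exceptional sequence of objects with proper support on a smooth variety.

By \eqref{eq:sodres}, an object $F$ lies in $\tD$ if and only if $\rho_*F=0$ and $\Extb(F,\sigma^*M_i)=0$ for $i=0,1$.
By \eqref{eq:crepant} this means that $h_*\sigma_*F=0$ and $\Extb(\sigma_*F,M_i)=0$, which by \eqref{eq:sodX} says that $\sigma_*F\in\cD$.
So $\tD$ is the full preimage of $\cD$.
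In particular it contains $\ker\sigma_*$, and Lemma~\ref{lem:localization}(2) gives $\tD/\ker\sigma_*\simeq\cD$.
The other components of \eqref{eq:sodres} are the pullbacks of those of \eqref{eq:sodX}, and $\sigma_*\sigma^*\cong\mathrm{id}$.
\end{proof}

\subsection{Structure of the categorical resolution}\label{sec:structure}

We first check that our sequence is the one constructed in \cite[\S\S4.2, 4.4]{Var}.
There, for $i\in\{0,1\}$, the sheaves $\cE(i-1),\cF(i-1),\cA(i-1)$ are called $\cE_i,\cF_i,\cA_i$, and $\cA_i''$ is defined as the left mutation of $\cA_i$ through $\sod{\cE,\cF}$.
By \eqref{eq:filtration}, the cone of $\cA_i\to\sigma^*M_i$ lies in $\sod{\cE,\cF}$, while $\sigma^*M_i\in\sod{\cE,\cF}^\perp$.
Hence $\cA_i''\cong\sigma^*M_i$.

The objects $\cE_0'',\cF_0''$ are the right mutations of $\cE_0,\cF_0$ through $\sod{\cA_0'',\cA_1''}$, formed by taking two cones and so shifted by $[2]$.
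The triangles \eqref{eq:lift} are exactly these mutation triangles, since $\sigma^*Z$ lies in $\sod{\cA_0'',\cA_1''}$ and $\cG_i$ lies in its left orthogonal.
Thus
\[
(\cG_0,\cG_1,\cG_2,\cG_3)\cong(\cE_0'',\cF_0'',\cE_1,\cF_1),
\]
and $\tD$ and $\cD=\sigma_*\tD$ are the categories of \cite{Var}.

\begin{cor}\label{cor:algebra}
Give the variables of $\C[w,\epsilon,\theta]$ weights $1,1,2$ and cohomological degrees $0,1,2$.
Then $\Extb(\cG_i,\cG_j)$ is the space of polynomials of weight $j-i$, and composition is multiplication.
In particular
\[
\Extb(\cG_i,\cG_j)\cong
\begin{cases}
\C\oplus\C[-1]&\text{if }j-i=1,\\
\C\oplus\C[-1]\oplus\C^{\oplus2}[-2]&\text{if }j-i=2,\\
\C\oplus\C[-1]\oplus\C^{\oplus2}[-2]\oplus\C^{\oplus2}[-3]&\text{if }j-i=3,
\end{cases}
\]
and any composition of non-zero morphisms between shifts of the $\cG_i$ is non-zero.
\end{cor}
\begin{proof}
The isomorphisms of Theorem~\ref{thm:morphisms} respect composition, since they are induced by a functor.
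By Theorem~\ref{thm:absorption}, the space $\Ext^{\le d}(P,P)$ has basis $\epsilon^k\theta^l$ with $k+2l\le d$.
Send this basis element to $w^{d-k-2l}\epsilon^k\theta^l$.
\end{proof}

The algebra of the sequence is therefore the Beilinson algebra of the weighted projective plane $\mathbb{P}(1,1,2)$, with an additional cohomological grading.
Let $t_i,\epsilon_i\in\Extb(\cG_i,\cG_{i+1})$ and $\theta_i\in\Ext^2(\cG_i,\cG_{i+2})$ correspond to $w$, $\epsilon$ and $\theta$.
Then
\[
\theta_1\circ t_0=t_2\circ\theta_0\qquad\text{and}\qquad\theta_1\circ\epsilon_0=\epsilon_2\circ\theta_0.
\]
So both relations can be achieved by one choice of $\theta_0,\theta_1$, which answers the question in \cite[\S4.5, footnote]{Var}.

\end{document}
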